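\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting corners in an arbitrary finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If $G$ is a finite group and $A\subseteq G\times G$ has density $\delta$, then $A$ contains at least $c(\delta)|G|^3$ corners $(x,y)$, $(gx,y)$, $(gx,gy)$, where $c(\delta)>0$ does not depend on $G$. For general groups this is known through the triangle removal lemma, which bounds $1/c(\delta)$ by a tower of exponentials whose height grows as $\delta\to 0$. We prove that $1/c(\delta)\leq \exp\exp(O(\log^6(2/\delta)))$. The same bound follows for the theorem of Bergelson and Tao on the pattern $(x,gx,xg)$.
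\end{abstract}

\maketitle

Let $G$ be a finite group. We give a point of $G\times G$ three coordinates,
\[\tau_1(x,y):=x,\quad \tau_2(x,y):=y\quad\hbox{and}\quad\tau_3(x,y):=x^{-1}y,\]
any two of which determine it. A \emph{corner} is a triple of points $(x,y)$, $(gx,y)$, $(gx,gy)$ with $x,y,g\in G$. There are $|G|^3$ corners, and any two points of a corner share a coordinate. Our result is a lower bound for the number of corners in a dense set, valid in all groups at once.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every finite group $G$, every set $A\subseteq G\times G$ of density $\delta>0$ contains at least
\[\exp\big(-\exp(C\log^6(2/\delta))\big)\,|G|^3\]
corners.
\end{thm}

\begin{cor}\label{cor:BT}
If $E\subseteq G$ has density $\delta>0$, then at least $\exp(-\exp(C\log^6(2/\delta)))|G|^2$ pairs $(x,g)$ satisfy $x,gx,xg\in E$.
\end{cor}

To obtain the corollary, take $A:=\{(a,b):\ ab^{-1}\in E\}$. A corner $(a,b)$, $(ha,b)$, $(ha,hb)$ in $A$ yields the pair $(x,g)=(hab^{-1},h^{-1})$, and each pair comes from $|G|$ corners.

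Let $c(\delta)$ be the best constant in Theorem~\ref{thm:main}. Corners were first found in dense subsets of $\mathbb{Z}^2$ by Ajtai and Szemer\'edi~\cite{AjtSze}, and the non-Abelian pattern above comes from work of Bergelson, McCutcheon and Zhang~\cite{BMZ}. The positivity of $c(\delta)$, and the qualitative form of Corollary~\ref{cor:BT}, follow from the triangle removal lemma: see Bergelson and Tao~\cite{BerTao} and Solymosi~\cite{Sol}. With Fox's bound for that lemma~\cite{Fox}, this estimates $1/c(\delta)$ by a tower of height $O(\log(2/\delta))$. To our knowledge, no tower of bounded height was known for general groups.

Much more is known in two special cases. If $G$ is sufficiently quasi-random in terms of $\delta$, then good counts are given in~\cite{Aus,BRZ}. For Abelian groups, Shkredov~\cite{Shk} found the first bounds that are not of tower type, and Jaber, Liu, Lovett, Ostuni and Sawhney~\cite{JLLOS} have recently shown that corner-free sets have density at most $\exp(-(\log|G|)^{\Omega(1)})$. That statement extends to every finite group by passing to a large Abelian subgroup~\cite{Pyb}. However, the corners so obtained have $g$ in that subgroup, and they give no lower bound for $c(\delta)$. Nor is it enough to average over subgroups. For instance, in a $2$-group whose maximal Abelian subgroups contain the centre with index $2$, all of these corners could have $g$ central.

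Theorem~\ref{thm:main} does not determine the order of $c(\delta)$. Behrend's construction~\cite{Beh} gives $c(\delta)\leq\exp(-\Omega(\log^2(1/\delta)))$, and~\cite{JLLOS} leads to a lower bound of this shape for cyclic groups of prime order. Our bound has one exponential more, and we do not know how to remove it.

The proof is a density increment on sets cut out by the three coordinates, as in~\cite{Shk,LacMcC,JLLOS}. Such an argument needs a replacement for Bohr sets that survives repeated localization. Bohr sets defined by representations of $G$ seem unsuitable: a character of a subgroup of index $m$ may be visible only in a representation of dimension $m$, and iterating this loss produces a tower. (Sanders~\cite{San} gets around a similar difficulty for the equation $xz=y^2$ by means of Croot--Sisask almost-periodicity.) Instead we use the fact, basic to Gowers' work on quasi-random groups~\cite{Gow}, that a convolution operator of bounded Hilbert--Schmidt norm has few large singular values. After localization, the operator still nearly commutes with small translations, so its top singular space is nearly invariant. This makes the losses at successive steps additive.

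Here are the objects that we localize. A \emph{gauge} is a function $N:G\to[0,\infty)$ satisfying
\[N(e)=0,\quad N(g^{-1})=N(g)\quad\hbox{and}\quad N(gh)\leq N(g)+N(h).\]
For $M\geq 1$, it has \emph{complexity at most $M$} if
\[|\{N\leq r\}|\geq (re^{-M})^M|G|\quad\hbox{whenever}\ 0<r\leq 1.\]
A probability measure $\alpha$ on $G$ is \emph{$N$-smooth} if $\alpha(gx)\geq e^{-N(g)}\alpha(x)$ for all $g$ and $x$. Then also $\alpha(gx)\leq e^{N(g)}\alpha(x)$. Smoothness is preserved by right translation, and by increasing $N$. Write $\|\alpha-\alpha'\|:=\max_S|\alpha(S)-\alpha'(S)|$. All distances between probability measures below are in this sense. If $\alpha$ is $N$-smooth, $g\alpha$ is its left translate, and $N$ has complexity at most $M$, then
\begin{equation}\label{eq:smooth}
\|g\alpha-\alpha\|\leq N(g)\quad\hbox{and}\quad\max_x\alpha(x)\leq e^{1+M^2}/|G|.
\end{equation}
The first holds because $g\alpha\geq e^{-N(g)}\alpha$, and the second follows by summing $\alpha(gx)$ over those $g$ with $N(g)\leq 1$.

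A \emph{box} is a product measure $\pi=\alpha\times\beta$ on $G\times G$, together with a gauge $N$ for which $\alpha$ and $\beta$ are both smooth. Its complexity is that of $N$. The first lemma makes small smooth measures, using exponential weights like those in~\cite{Gre}.

\begin{lem}\label{lem:narrow}
Let $N$ have complexity at most $M$, let $0<\eta<1$, and put $\lambda:=(2M^2/\eta)^2$. Then $\lambda N$ has complexity at most $M+\log\lambda$, and there is a symmetric, $\lambda N$-smooth probability measure $\mu$ with $\int N\,\mathrm{d}\mu\leq\eta$.
\end{lem}

\begin{proof}
The first claim holds because $|\{\lambda N\leq r\}|\geq(re^{-M}/\lambda)^M|G|$. Let $\mu(g):=e^{-\lambda N(g)}/Z$, where $Z$ is the normalizing constant. This is symmetric and $\lambda N$-smooth, and $Z\geq e^{-1}(e^{-M}/\lambda)^M|G|$. The entropy of $\mu$ equals $\lambda\int N\,\mathrm{d}\mu+\log Z$ and is at most $\log|G|$. Therefore
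\[\lambda\int N\,\mathrm{d}\mu\leq 1+M^2+M\log\lambda\leq M^2(2+\log\lambda)\leq 2M^2\sqrt{\lambda}=\eta\lambda.\qedhere\]
\end{proof}

The next lemma is the main ingredient. Note that the increase in complexity is independent of $M$.

\begin{lem}\label{lem:ap}
Let $\pi=\alpha\times\beta$ be a box whose gauge $N$ has complexity at most $M$, let $S_1,S_2,S_3\subseteq G$, let $0<\eta<1$, and put
\[\Phi(g):=\pi\{(x,y):\ x\in S_1,\ y\in S_2,\ x^{-1}gy\in S_3\}.\]
Then there is a gauge $N'\geq N$ of complexity at most $M+11\eta^{-2}$ such that
\[|\Phi(g)-\Phi(e)|\leq\eta+N'(g)\quad\forall g\in G.\]
\end{lem}

\begin{proof}
Work in the real space $\ell^2(G)$ with counting measure, and let $U_g\psi(y):=\psi(g^{-1}y)$. Consider the matrix
\[K(y,x):=\beta(y)^{1/2}\,1_{S_3}(x^{-1}y)\,\alpha(x)^{1/2},\]
which has $\|K\|_\HS\leq 1$. Its middle factor is unchanged if $x$ and $y$ are both multiplied on the left by $g^{-1}$. So the entries of $U_gKU_g^{-1}$ are those of $K$ multiplied by factors between $e^{-N(g)}$ and $e^{N(g)}$. If $N(g)\leq 1$, this gives $\|U_gKU_g^{-1}-K\|_\HS\leq 2N(g)$, and hence $H:=KK^\ast$ satisfies
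\begin{equation}\label{eq:comm}
\|U_gH-HU_g\|_\HS\leq 4N(g).
\end{equation}

Let $\theta:=\eta^2/4$. Since $H$ is positive semi-definite and has trace at most $1$, at most $2/\theta$ of its eigenvalues are as large as $\theta/2$. Thus $[\theta/2,\theta]$ contains an open interval of length $\theta^2/6$ that is free of eigenvalues. Let $V$ be the sum of the eigenspaces lying above that interval, and let $\Pi$ be the orthogonal projection onto $V$. Then $\dim V\leq 2/\theta$ and $\|(1-\Pi)K\|_{\mathrm{op}}\leq\sqrt{\theta}$. If $v\in V$ and $v'\perp V$ are eigenvectors with eigenvalues $s$ and $s'$, then
\[\langle(U_gH-HU_g)v,v'\rangle=(s-s')\langle U_gv,v'\rangle\quad\hbox{and}\quad s-s'\geq\theta^2/6.\]
Summing squares over an orthonormal eigenbasis and using~(\ref{eq:comm}), we obtain the usual perturbation estimate for eigenspaces:
\begin{equation}\label{eq:leak}
\|(1-\Pi)U_g\Pi\|_\HS\leq 24\theta^{-2}N(g)\quad\hbox{if}\ N(g)\leq 1.
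\end{equation}

Now let $a:=\alpha^{1/2}1_{S_1}$, $b:=\beta^{1/2}1_{S_2}$ and $w:=\Pi Ka$. These vectors have norm at most $1$, and $\|Ka-w\|\leq\eta/2$. Define a gauge by
\[N'(g):=N(g)+\|U_gw-w\|.\]
The desired inequality for $\Phi$ is trivial if $N(g)>1$, so suppose that $N(g)\leq 1$. Writing $F(y):=\alpha\{x\in S_1:\ x^{-1}y\in S_3\}$, we have
\[\Phi(g)=\sum_{y\in S_2}\beta(y)F(gy)\quad\hbox{and}\quad\langle Ka,U_gb\rangle=\sum_{y\in S_2}\beta(gy)^{1/2}\beta(y)^{1/2}F(gy).\]
These differ by at most $e^{N(g)/2}-1\leq N(g)$, and they agree when $g=e$. Hence
\[|\Phi(g)-\Phi(e)|\leq N(g)+|\langle Ka,U_gb-b\rangle|\leq N(g)+\|U_g^{-1}w-w\|+\eta=N'(g)+\eta.\]

It remains to bound the complexity. Let $0<r\leq 1$ and $r_0:=r\theta^2/200$. If $N(g)\leq r_0$, then~(\ref{eq:leak}) places $U_gw$ within $r/8$ of the unit ball of $V$. That ball is covered by at most $(17/r)^{2/\theta}$ balls of radius $r/8$. So $\{N\leq r_0\}$ has a subset $B$ of relative size at least $(r/17)^{2/\theta}$ on which the vectors $U_gw$ lie within $r/2$ of one another. For $g_0,g\in B$ we then have $N'(g_0^{-1}g)\leq 2r_0+r/2\leq r$. Consequently
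\[\frac{|\{N'\leq r\}|}{|G|}\geq\Big(\frac{r\eta^4e^{-M}}{3200}\Big)^M\Big(\frac{r}{17}\Big)^{8/\eta^2}\geq(re^{-M'})^{M'}\]
with $M':=M+11\eta^{-2}$.
\end{proof}

We also need to count triangles in a sparse graph that has no dense rectangles. The first half of the following proof is the argument of Kelley, Lovett and Meka~\cite{KLM}, which builds on~\cite{KelMek}. The second half is a form of the `relative sifting' of~\cite{JLLOS}. It is short here because we assume more about the majorants $\nu_i$.

\begin{lem}\label{lem:tri}
Let $c:=10^{-4}$. There is an absolute constant $C_1\geq 20$ with the following property. Let $k\geq 1$ be an integer, let $e^{-k}\leq d\leq 1$ and $L\geq e^k$, and put
\[\sigma:=e^{-C_1k^3}\quad\hbox{and}\quad\xi:=L^{-C_1k^2}.\]
Let $X_1,X_2,X_3$ be finite probability spaces. For each $i$, writing $\{i,j,l\}=\{1,2,3\}$, let $0\leq f_i\leq\nu_i\leq L$ be functions on $X_j\times X_l$ such that, for all $S\subseteq X_j$ and $T\subseteq X_l$,
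\begin{itemize}
\item[(a)] $|\sfE(\nu_i-1)1_{S\times T}|\leq\xi$,
\item[(b)] $\sfE f_i1_{S\times T}\leq(1+c)d\,\sfP(S)\sfP(T)+\sigma$,
\item[(c)] $\sfE f_i\geq(1-c)d$.
\end{itemize}
Then $\sfE f_1f_2f_3\geq d^3/8$, the average being over $X_1\times X_2\times X_3$.
\end{lem}

\begin{proof}
Let $x,y,z$ range over $X_1,X_2,X_3$. The implicit constants below do not depend on $C_1$, which we take large enough for each estimate involving $\sigma$ or $\xi$. By decomposing into level sets, (a) implies that
\begin{equation}\label{eq:cut}
|\sfE(\nu_i-1)(\varphi\otimes\psi)|\leq 4\xi\|\varphi\|_\infty\|\psi\|_\infty
\end{equation}
for all real $\varphi$ and $\psi$. Similarly, (b) extends from indicators to $[0,1]$-valued functions.

First we normalize the degrees. Let $Y:=\{y:\ \sfE_xf_3(x,y)\geq 0.99d\}$. By (b) and (c),
\[1-c\leq 0.99(1-\sfP(Y))+(1+c)\sfP(Y)+c,\]
and so $\sfP(Y)\geq 0.97$. Let $h(x,y):=f_3(x,y)/\sfE_{x'}f_3(x',y)$ if $y\in Y$, and $h(x,y):=1$ otherwise. Then $\sfE_xh(x,y)=1$ for every $y$, $0\leq h\leq L^4$, and
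\begin{equation}\label{eq:spread}
\sfE\,h(x,y)\varphi(x)\psi(y)\leq 1.02\,\sfE\varphi\,\sfE\psi+2\sigma/d
\end{equation}
for $[0,1]$-valued $\varphi$ and $\psi$. Define $Z\subseteq X_3$ and $h'(x,z)$ from $f_2$ in the same way, and let $F(y,z):=\sfE_xh(x,y)h'(x,z)$.

By (b) and (c) again, $\sfE f_11_{Y\times Z}\geq 0.9d$. Moreover, $\sfE_xf_3(x,y)f_2(x,z)\geq d^2/4$ whenever $(y,z)\in Y\times Z$ and $F(y,z)>1/2$. So the lemma follows if $\sfE f_11_{\{F\leq 1/2\}}\leq d/4$. Suppose that this fails.

Let $p:=2k+4$. Then $\sfE\nu_1(F-1)^p\geq 2^{-p}d/4\geq 2\cdot 4^{-p}$. Since $F-1=\sfE_x(h-1)(h'-1)$, we have
\begin{equation}\label{eq:expand}
(F(y,z)-1)^p=\sfE_{x_1,\dots,x_p}\prod_{n=1}^p(h(x_n,y)-1)\prod_{n=1}^p(h'(x_n,z)-1).
\end{equation}
By~(\ref{eq:cut}), we may remove $\nu_1$ at a cost of $4\xi L^{8p}$, and this leaves $\sfE(F-1)^p\geq 4^{-p}$. Put $B(y,y'):=\sfE_xh(x,y)h(x,y')$, and define $B'$ likewise from $h'$. For every $m\geq 0$,
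\[\sfE(B-1)^m=\sfE_{x_1,\dots,x_m}\Big(\sfE_y\prod_{n=1}^m(h(x_n,y)-1)\Big)^2\geq 0.\]
Averaging~(\ref{eq:expand}) and applying the Cauchy--Schwarz inequality shows that $\sfE(B-1)^p$ or $\sfE(B'-1)^p$ is at least $4^{-p}$. By symmetry, assume the former. With $q:=8p$, the binomial theorem now gives $\sfE B^q\geq\binom{q}{p}4^{-p}\geq 2^p$, that is,
\begin{equation}\label{eq:big}
\|B\|_q\geq 2^{1/8}>1.09.
\end{equation}

We will contradict this. Let $\nu:=(1+2\nu_3)/3$, so that $h\leq 3\nu/d$, $\nu\leq L$, and $\nu$ satisfies (a) and~(\ref{eq:cut}). Replacing one copy of $\nu$ at a time by $1$ shows that the first two moments of $\sfE_x\nu(x,y)\nu(x,y')$ are $1+O(\xi L^3)$. Hence $B\leq 18d^{-2}$ outside a set of probability $O(\xi L^3)$. Let
\[u:=\min\{B,18d^{-2}\}^{q-1},\quad \bar u(y'):=\sfE_yu(y,y')\quad\hbox{and}\quad w(x,y'):=\sfE_yh(x,y)u(y,y').\]
Then $u\leq U:=(18d^{-2})^q=e^{O(k^2)}$. Since $B\leq L^8$ everywhere,
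\begin{equation}\label{eq:trunc}
\sfE B^q\leq\sfE Bu+c=\sfE_{x,y'}h(x,y')w(x,y')+c.
\end{equation}

Fix $y'$, and let $s:=100(k+2)$. Apply~(\ref{eq:spread}) with $\psi=u(\cdot,y')/U$ and with $\varphi$ the indicator of the set of $x$ where $w(x,y')>1.02\bar u(y')+c$. This shows that that set has probability at most $2\sigma U/(cd)$. Also, $w\leq L^4U$ always, and $w(x,y')\leq 6U/d$ unless $\sfE_y\nu(x,y)>2$, which by (a) has probability at most $\xi$. Therefore
\[\sfE_xw^s\leq(1.02\bar u+c)^s+\frac{2\sigma U}{cd}\Big(\frac{6U}{d}\Big)^s+\xi(L^4U)^s\leq(1.02\bar u+c)^s+c^s.\]
Next, $w^s$ is an average of products of a function of $x$ and a function of $y'$. So~(\ref{eq:cut}), with a sign depending on $y'$ inserted, shows that $R(y'):=|\sfE_x(\nu(x,y')-1)w(x,y')^s|$ satisfies $\sfE R\leq 4\xi(L^4U)^s\leq c^s$. Finally, $h(\cdot,y')$ is a probability density, so H\"older's inequality gives
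\[\sfE_xh(x,y')w(x,y')\leq\Big(\frac{3}{d}\sfE_x\nu(x,y')w(x,y')^s\Big)^{1/s}\leq e^{0.01}\big(1.02\bar u(y')+2c+R(y')^{1/s}\big).\]
Average over $y'$, and use~(\ref{eq:trunc}) and $\sfE\bar u\leq\|B\|_q^{q-1}$. The result is $\|B\|_q^q\leq 1.04\|B\|_q^{q-1}+5c$, which is incompatible with~(\ref{eq:big}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\emph{Step 1: Setting up the iteration.}\quad
Let $k:=\lceil\log(2/\delta)\rceil$, let $c$, $C_1$ and $\sigma$ be as in Lemma~\ref{lem:tri}, and let $c':=c/20$. For $n\geq 0$, put
\[d_n:=(1+c')^n\delta\quad\hbox{and}\quad\gamma_n:=(c'\sigma e^{-k}/8)^n.\]
Let $J=O(k)$ be the largest $n$ with $d_n\leq 1$, and set
\[L:=2e^k/(c'\gamma_J),\quad\xi:=L^{-C_1k^2},\quad\eps:=\xi L^{-4}\quad\hbox{and}\quad\eta:=\eps^5.\]
Then $L>10^6$, $\xi\leq\sigma$, $L=e^{O(k^4)}$ and $\eta^{-1}=e^{O(k^6)}$.

A \emph{cell} is a set of the form $\Gamma=\bigcap_{i=1}^3\{\tau_i\in P_i\}$ with $P_1,P_2,P_3\subseteq G$. Say that \emph{level $n$ is reached} if there are a box $\pi$ of complexity at most $1+n\eta^{-4}$ and a cell $\Gamma$ such that
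\[\pi(\Gamma)\geq\gamma_n\quad\hbox{and}\quad\pi(A\cap\Gamma)\geq d_n\pi(\Gamma).\]
The uniform measure, the zero gauge and $\Gamma=G\times G$ show that level $0$ is reached, and no level above $J$ can be reached. Fix the highest level $n$ that is reached, together with its box and its cell $\Gamma$, and write $d:=d_n$ and $\gamma:=\gamma_n$.

Every gauge below will have complexity at most $1+(n+1)\eta^{-4}\leq\eta^{-5}$. In this range, each use of Lemma~\ref{lem:narrow} increases the complexity by less than $\eta^{-1}$.

\vspace{7pt}

\emph{Step 2: Passing to a stable box.}\quad
Write $p_i(\pi):=\pi\{\tau_i\in P_i\}$. Call a box $\pi$ with complexity bound $M$ \emph{stable} if
\begin{equation}\label{eq:stable}
\sfE|p_i(\pi')-p_i(\pi)|\leq\eps^2\quad\hbox{for}\ i=1,2,3
\end{equation}
whenever $\pi'$ is a random box, taking finitely many values of complexity at most $M+\eta^{-3}$, such that $\|\sfE\pi'-\pi\|\leq 4\eta$.

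Let $\kappa:=c'd\gamma/6\geq 1/(3L)$, and consider
\[\Psi(\pi):=\pi(A\cap\Gamma)-(1-c')d\,\pi(\Gamma)+\kappa\sum_{i=1}^3p_i(\pi)^2.\]
The box from Step 1 has $\Psi\geq 6\kappa$. If~(\ref{eq:stable}) fails for some $\pi'$ and $i$, then $\sfE(p_i(\pi')-p_i(\pi))^2\geq\eps^4$, and expanding the squares gives
\[\sfE\Psi(\pi')\geq\Psi(\pi)-4\eta+\kappa(\eps^4-24\eta)\geq\Psi(\pi)+\kappa\eps^4/2.\]
In that case, replace $\pi$ by a value of $\pi'$ at which $\Psi$ is at least this large, and replace $M$ by $M+\eta^{-3}$. Since $\Psi\leq 2$, this happens at most $12L\eps^{-4}\leq\eta^{-1}/2$ times.

We end with a stable box $\pi$ for which $M+\eta^{-3}\leq 1+(n+1)\eta^{-4}$ and $\Psi(\pi)\geq 6\kappa$. The last inequality implies that
\begin{equation}\label{eq:dens}
\pi(A\cap\Gamma)\geq(1-c')d\,\pi(\Gamma)\quad\hbox{and}\quad\pi(\Gamma)\geq 3\kappa=c'd\gamma/2\geq 1/L.
\end{equation}
Fix this box, and abbreviate $p_i:=p_i(\pi)$.

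\vspace{7pt}

\emph{Step 3: Small random corners.}\quad
The following construction applies to any box $\rho$, say with gauge $N$. Two uses of Lemma~\ref{lem:narrow} give gauges $N\leq N_1\leq N_2$, a symmetric $N_1$-smooth measure $\mu_1$ with $\int N\,\mathrm{d}\mu_1\leq\eta$, and an $N_2$-smooth measure $\mu_2$ with $\int N_1\,\mathrm{d}\mu_2\leq\eta$. Given $\omega=(x,y)$, draw $a,b\sim\mu_2$ and $g\sim\mu_1$ independently, and let
\[t_1:=ax,\quad t_2:=by\quad\hbox{and}\quad t_3:=x^{-1}gy.\]
For fixed $\omega$ these are independent. Let $\omega_i$ be the point with $\tau_j(\omega_i)=t_j$ for both $j\neq i$. Explicitly,
\[\omega_1=(bg^{-1}x,by),\quad\omega_2=(ax,agy)\quad\hbox{and}\quad\omega_3=(ax,by).\]
Then $(\omega_1,\omega_3,\omega_2)$ is the corner with first point $(t_2t_3^{-1},t_2)$ and side $t_1t_3t_2^{-1}$. Distinct triples $(t_1,t_2,t_3)$ give distinct corners.

Let $\rho^{\omega,1}$, $\rho^{\omega,2}$ and $\rho^{\omega,3}$ be the laws of $(g^{-1}x,by)$, $(ax,gy)$ and $(ax,by)$, respectively. These are boxes with gauge $N_2$. By~(\ref{eq:smooth}), applied for fixed $a$, $b$ or $g$,
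\begin{equation}\label{eq:faces}
\|\mathrm{law}(\omega_i)-\rho^{\omega,i}\|\leq\eta\ \hbox{ for every }\omega,\quad\hbox{and}\quad\|\sfE_{\omega\sim\rho}\,\rho^{\omega,i}-\rho\|\leq 2\eta.
\end{equation}

\vspace{7pt}

\emph{Step 4: Stability implies pseudorandomness.}\quad
Apply Step 3 to $\pi$. For fixed $\omega$ and $\{i,j,l\}=\{1,2,3\}$, let $q_i(\omega):=\sfP(t_i\in P_i)$ and
\[\Delta_i(\omega):=\max_{S,T\subseteq G}\big|\sfE\,1_S(t_j)1_T(t_l)\big(1_{P_i}(\tau_i(\omega_i))-p_i\big)\big|.\]
We claim that
\begin{equation}\label{eq:pseudo}
\sfE_{\omega\sim\pi}|q_i(\omega)-p_i|\leq 2\eps^2\quad\hbox{and}\quad\sfE_{\omega\sim\pi}\Delta_i(\omega)\leq 2\eps^2.
\end{equation}
Since $t_i=\tau_i(\omega_j)$, the number $q_i(\omega)$ is within $\eta$ of $p_i(\pi^{\omega,j})$. So the first bound follows from~(\ref{eq:stable}) and~(\ref{eq:faces}).

For the second, fix $\omega$ and let $\rho:=\pi^{\omega,i}$. Let $S_j$ and $S_l$ attain the maximum in $\Delta_i(\omega)$, and let $S_i:=P_i$. Lemma~\ref{lem:ap}, applied to $\rho$ and these sets, gives a function $\Phi$ and a gauge $N'$. Now apply Step 3 again, to $\rho$ with the gauge $N'$. Denote the new base point by $\omega'=(x,y)\sim\rho$, and the new random variables by $a',b',g'$ and $t'_1,t'_2,t'_3$. We have
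\begin{equation}\label{eq:swap}
\big|\sfP\big(t'_i\in S_i,\ \tau_j(\omega')\in S_j,\ \tau_l(\omega')\in S_l\big)-\Phi(e)\big|\leq 3\eta.
\end{equation}
Indeed, for $i=3$ this probability equals $\sfE\Phi(g')$. For $i=1$, taking $a'x$ as a new variable and using~(\ref{eq:smooth}) shows that it is within $\eta$ of $\sfE\Phi(a')$. For $i=2$, it is likewise within $\eta$ of $\sfE\Phi(b'^{-1})$. Each of $N'(a')$, $N'(b')$ and $N'(g')$ has mean at most $\eta$, so Lemma~\ref{lem:ap} gives~(\ref{eq:swap}).

By~(\ref{eq:faces}), $\Delta_i(\omega)$ is within $\eta$ of $|\Phi(e)-p_i\,\rho\{\tau_j\in S_j,\ \tau_l\in S_l\}|$. Inserting~(\ref{eq:swap}), we obtain
\[\Delta_i(\omega)\leq 4\eta+\sfE_{\omega'}\big|\sfP(t'_i\in P_i\,|\,\omega')-p_i\big|\leq 5\eta+\sfE_{\omega'}\big|p_i(\rho^{\omega',j})-p_i\big|.\]
When $\omega$ and $\omega'$ are both random, the box $\rho^{\omega',j}$ has mean within $4\eta$ of $\pi$. It was made by four uses of Lemma~\ref{lem:narrow} and one of Lemma~\ref{lem:ap}, so its complexity is at most $M+\eta^{-3}$. Thus~(\ref{eq:stable}) applies, and completes the proof of~(\ref{eq:pseudo}).

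\vspace{7pt}

\emph{Step 5: Ruling out dense rectangles.}\quad
Call $\omega$ \emph{good} if the six quantities $|q_i(\omega)-p_i|$ and $\Delta_i(\omega)$ are all at most $\eps$. By~(\ref{eq:pseudo}), this has $\pi$-probability at least $1-12\eps$. For good $\omega$, put $r_i:=p_iq_jq_l$. Then $\sfP(\omega_i\in\Gamma)$ is within $\eps$ of $r_i$, and $r_i$ is within $2\eps$ of $p_1p_2p_3$. Averaging over $\omega$ and using~(\ref{eq:faces}) gives $|\pi(\Gamma)-p_1p_2p_3|\leq 16\eps$. So, for good $\omega$,
\begin{equation}\label{eq:norm}
r_i,\ \ p_1p_2p_3\ \hbox{ and }\ q_1q_2q_3\ \hbox{ all lie within }19\eps\hbox{ of }\pi(\Gamma).
\end{equation}

For good $\omega$, let $X_i$ be the set $P_i$ with the conditional law of $t_i$. On $X_j\times X_l$, define
\[\nu_i:=1_{P_i}(\tau_i(\omega_i))/p_i\quad\hbox{and}\quad f_i:=1_A(\omega_i)\nu_i,\]
recalling that $\omega_i$ is a function of $(t_j,t_l)$. Since $p_i\geq\pi(\Gamma)\geq 1/L$, we have $0\leq f_i\leq\nu_i\leq L$. Also,
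\[|\sfE(\nu_i-1)1_{S\times T}|\leq\eps/r_i\leq 2L\eps\leq\xi/8\]
for all $S\subseteq X_j$ and $T\subseteq X_l$. This gives hypothesis (a) of Lemma~\ref{lem:tri}. Hypothesis (b) holds in the stronger form
\begin{equation}\label{eq:noinc}
\sfE f_i1_{S\times T}\leq(1+c')d\,\sfP(S)\sfP(T)+\sigma.
\end{equation}
To see this, suppose that it fails. Then $\sfE(f_i-d_{n+1}\nu_i)1_{S\times T}\geq 3\sigma/4$. Let $\Gamma'$ be the cell obtained from $\Gamma$ by replacing $P_j$ with $S$ and $P_l$ with $T$. Multiplying by $r_i\geq 2\pi(\Gamma)/3$, and using~(\ref{eq:faces}) and~(\ref{eq:dens}), we find that
\[\pi^{\omega,i}(A\cap\Gamma')-d_{n+1}\pi^{\omega,i}(\Gamma')\geq\sigma\pi(\Gamma)/2-2\eta\geq\sigma\pi(\Gamma)/4\geq\gamma_{n+1}.\]
So $\pi^{\omega,i}$ and $\Gamma'$ reach level $n+1$, contrary to the choice of $n$.

\vspace{7pt}

\emph{Step 6: Counting.}\quad
It remains to choose $\omega$ so that hypothesis (c) holds. Let $m_i(\omega):=\sfE f_i=\sfP(\omega_i\in A\cap\Gamma)/r_i$ if $\omega$ is good, and $m_i(\omega):=0$ otherwise. By~(\ref{eq:noinc}), $m_i\leq(1+2c')d$ everywhere. On the other hand,~(\ref{eq:dens}),~(\ref{eq:faces}) and~(\ref{eq:norm}) give
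\[\sfE_{\omega\sim\pi}m_i\geq\frac{(1-c')d\,\pi(\Gamma)-13\eps}{\pi(\Gamma)+19\eps}\geq(1-2c')d.\]
By Markov's inequality, $(1+2c')d-m_i\geq 16c'd$ with probability at most $1/4$. Hence some $\omega$ satisfies $m_i(\omega)>(1-14c')d\geq(1-c)d$ for all three $i$. This $\omega$ is necessarily good, so Lemma~\ref{lem:tri} applies to it. Together with~(\ref{eq:norm}), that gives
\[\sfP(\omega_1,\omega_2,\omega_3\in A)\geq q_1q_2q_3\cdot p_1p_2p_3\cdot\sfE f_1f_2f_3\geq\frac{\delta^3}{32L^2}.\]

By the second part of~(\ref{eq:smooth}), each value of $(t_1,t_2,t_3)$ has probability at most $e^{3+3\eta^{-10}}|G|^{-3}$. The number of corners in $A$ is therefore at least
\[\frac{\delta^3}{32L^2}\,e^{-3-3\eta^{-10}}\,|G|^3.\]
Since $L$ and $\eta^{-1}$ are both $e^{O(k^6)}$, this is the bound in the theorem.
\end{proof}

\end{document}
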